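\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Reducing Feynman integrals along straight tubes via generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symbolic recurrence relations and seeds placed in thin tubes have made it possible to reduce Feynman integrals of high rank, but their success is established family by family. We prove two results that hold for every family at any loop order. First, the integration-by-parts identities seeded within a fixed distance of the straight line from the corner integral to a target reduce that target to master integrals. The number of seeds is linear in $r$, the sum of rank and dots, and this growth is optimal. Second, a terminating algorithm produces a finite and complete set of first-order matrix recurrences, which covers all exceptional values of the indices. With these rules, reducing one integral takes $r^{1/2}$ arithmetic operations up to logarithms. The constants depend on the family and are not estimated.
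\end{abstract}

\maketitle

\section{Introduction}

Precise predictions for colliders and gravitational-wave detectors rest on multiloop amplitudes, which are linear combinations of many scalar Feynman integrals (FIs). Finding the linear relations among these integrals is often the most expensive part of a calculation, especially when the numerators have high degree.

With $L$ loop momenta $\ell_i$ and $E$ independent external momenta $k_j$, a family of FIs is
\begin{align}\label{eq:family}
I(\vec\nu)=\int\prod_{i=1}^{L}\frac{\md^{D}\ell_i}{\mi\pi^{D/2}}\;\prod_{i=1}^{N}\cD_i^{-\nu_i},
\end{align}
where $N=L(L+1)/2+LE$. The $\cD_i$ are independent affine-linear functions of the $N$ scalar products $\ell_i\cdot\ell_j$ and $\ell_i\cdot k_j$. The first $K$ are inverse propagators and carry arbitrary integer indices. The others are irreducible scalar products (ISPs), for which $\nu_i\le0$. The \emph{rank} is $\sum_i\max(-\nu_i,0)$ and the number of \emph{dots} is $\sum_i\max(\nu_i-1,0)$. We assume that the Gram matrix $(k_i\cdot k_j)$ has rank at least $E-1$. This always holds for independent real momenta in Minkowski space.

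Integration-by-parts (IBP) identities~\cite{IBP} relate all FIs of a family to finitely many master integrals (MIs)~\cite{SmirnovPetukhov}. The Laporta algorithm~\cite{Laporta} writes these identities at a finite set of index values, the \emph{seeds}, and solves the resulting linear system. Conventional seed sets fill a region whose volume grows as a high power of the rank and dots. Recurrence relations with symbolic indices avoid this system. They have long been sought by heuristic search~\cite{LiteRed} and with Gr\"obner bases~\cite{Groebner}.

Guan, Li and Ma~\cite{GLM} proposed to derive recurrence relations from differential equations (DEs) for generating functions (GFs). Their fixed direction scheme, usually the more efficient one, needs a number of directions that grows with the rank, quadratically in the case of the double pentagon. Feng \textit{et al.}~\cite{Feng1,Feng2} turned the GF idea into an iterative algorithm, which adds rules until a completeness test is passed. Other recent constructions use syzygies~\cite{SmithZeng} or lowering operators~\cite{Seedless}, and Liu and Mitov~\cite{LiuMitov} obtain first-order matrix recurrences that shift one index at a time. The general obstacle is that the coefficient by which one divides is a polynomial in the indices. At its integer zeros the rule fails and another is needed. We know of no proof that these constructions cover all such points for every family.

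A different advance is the tube seeding of Berman \textit{et al.}~\cite{Tube}. They found that seeds in a thin tube along a zigzag path can suffice, so that the number of seeds grows only linearly. They derived this by hand for the one-loop bubble and demonstrated it for double-pentagon integrals of rank 20. For a general family it is a heuristic.

In this paper we prove that linear seeding and complete symbolic rules are always available. Let $r$ be the rank plus the dots of the target.
\begin{itemize}
\item A \emph{straight} tube, whose width depends only on the family, suffices for every target. No choice of seeds has a smaller order of growth in $r$ (Theorem~\ref{th:tube}).
\item A terminating algorithm gives finitely many matrix recurrences that reduce every integral of a sector along at most $N$ straight segments, without dividing by zero (Theorem~\ref{th:rules}).
\item One integral can then be reduced in $r^{1/2}\log^{O(1)}r$ arithmetic operations, compared with order $r$ for a tube or for stepping through a recurrence (Corollary~\ref{cor:cost}).
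\end{itemize}
A one-loop example shows that paths with a bounded number of axis-parallel segments do not suffice in general.

Several ingredients are known. The group-theoretic reason for holonomicity is due to Lee~\cite{Lee} and to Smirnov and Petukhov~\cite{SmirnovPetukhov}; see also Ref.~\cite{BBKP}. That the poles of a holonomic difference system lie on translates of finitely many hyperplanes goes back to Loeser and Sabbah~\cite{LoeserSabbah,Sabbah}. We prove the version we need directly, by counting dimensions in the manner of Refs.~\cite{Bernstein,Zeilberger} and by a compactness argument borrowed from Bieri and Strebel~\cite{BieriStrebel}. The square-root evaluation of a one-variable recurrence is due to Chudnovsky and Chudnovsky~\cite{Chudnovsky,BGS}. Our contribution is to continue the construction \emph{on} the singular hyperplanes, while keeping track of the seeds, and to deduce the statements above.

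\section{Generating functions}\label{sec:GF}

Coefficients lie in the field $\F$ of rational functions, over $\mathbb{Q}$, of $D$ and the kinematic variables. We write $\N=\{0,1,\dots\}$ and label integrals by
\begin{align}
n_i=\nu_i-1\quad(i\le K),\qquad n_i=-\nu_i\quad(i>K).
\end{align}
The family is then $\Omega=\Z^K\times\N^{N-K}$, its top sector is $\N^N$, and the corner integral is at $n=0$. Put $|n|=\sum_i|n_i|$. This equals $r$ in the top sector and differs from $r$ by at most $K$ elsewhere. Distances are measured in the Euclidean norm $\|\cdot\|$. Define
\begin{align}
g(n)=\frac{I(\vec\nu)}{\prod_{i>K}n_i!}\quad(n\in\Omega),
\end{align}
and $g(n)=0$ for $n\notin\Omega$.

We collect all sectors in one formal series,
\begin{align}
G(y)&=\sum_{n\in\Z^N}g(n)\,y^n=\int\prod_{i=1}^{L}\frac{\md^{D}\ell_i}{\mi\pi^{D/2}}\,\Phi,\\
\Phi&=\prod_{i\le K}\Big(\sum_{n_i\in\Z}\frac{y_i^{n_i}}{\cD_i^{n_i+1}}\Big)\prod_{i>K}e^{y_i\cD_i}.
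\end{align}
This is the top-sector GF of Ref.~\cite{GLM}, with each $1/(\cD_i-y_i)$ replaced by its expansion at $y_i=0$ minus its expansion at $y_i=\infty$.

The kernel satisfies $\cD_i\Phi=X_i\Phi$ and $\partial\Phi/\partial\cD_i=Y_i\Phi$, where
\begin{align}
(X_i,Y_i)=\begin{cases}(y_i,-\partial_{y_i}),& i\le K,\\ (\partial_{y_i},y_i),& i>K.\end{cases}
\end{align}
In both cases $[X_i,Y_i]=1$, so we may regard $Y_i$ as $-\partial/\partial X_i$. Let $\alpha=(j,v)$, where $v$ is a loop or external momentum. Then $v\cdot\partial\cD_i/\partial\ell_j=c_{\alpha i}(\cD)$ is affine-linear in the $\cD$'s, and
\begin{align}\label{eq:ops}
\frac{\partial}{\partial\ell_j}\cdot(v\,\Phi)&=\cO_\alpha\Phi,\nonumber\\
\cO_\alpha&=D\,\delta_{v,\ell_j}+\sum_iY_i\,c_{\alpha i}(X).
\end{align}
The IBP identities are therefore the DEs $\cO_\alpha G=0$.

The coefficient of $y^n$ in $\cO_\alpha G$ has the form
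\begin{align}\label{eq:E}
\cE_\alpha(n)=\sum_{|a|\le2}p_{\alpha,a}(n)\,g(n+a),
\end{align}
with polynomials $p_{\alpha,a}$. For $n\in\Omega$ it is the IBP identity seeded at $n$, up to a nonzero factor. For $n\notin\Omega$ it vanishes identically, because $\cO_\alpha$ creates no negative powers of the ISP variables. Thus $\cE_\alpha(n)=0$ may be used at every $n\in\Z^N$, and no ISP ever enters a denominator.

From now on the $g(n)$ with $n\in\Omega$ are formal symbols. Let $V$ be their span modulo all $\cE_\alpha(n)$. By MIs we mean a fixed set of $g(n)$ that forms a basis of $V$. Symmetry relations can be imposed among the MIs afterwards.

\section{Recurrence relations on flats}\label{sec:flats}

A \emph{flat} $\cA$ is the set of all integer points of a rational affine subspace of $\mathbb{R}^N$, provided that this set is nonempty. Its differences form a lattice $\Lambda$ of rank $d=\dim\cA$. \emph{Lattice coordinates} $t=(t_1,\dots,t_d)$ are an affine identification of $\cA$ with $\Z^d$.

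An \emph{expression} on $\cA$ is a finite formal sum $\sum_{a\in\Z^N}p_a(n)g(n+a)$, where the $p_a\in\F[t]$ are polynomial functions of $n\in\cA$. We call it \emph{derivable} if it equals a finite sum
\begin{align}\label{eq:cert}
\sum_{\alpha,c}e_{\alpha,c}(n)\,\cE_\alpha(n+c),\qquad e_{\alpha,c}\in\F[t].
\end{align}
No denominators are allowed here. A derivable relation therefore follows, at \emph{every} $n\in\cA$, from identities seeded within a fixed distance of $n$.

Let $M_\cA$ be the space of expressions modulo derivable ones. It is acted on by $\F[t]$ and by the shifts $S^u:n\mapsto n+u$ with $u\in\Lambda$. Let $R_k$ be the span of the operators $t^\beta S^u$ with $|\beta|\le k$ and with all lattice coordinates of $u$ at most $k$ in absolute value. Then $R_kR_l\subset R_{k+l}$. A change of lattice coordinates changes $k$ by at most a constant factor.

We use two standard facts about modules over the Weyl algebra $W$ in $e$ variables, over any field of characteristic zero~\cite{Bernstein,Bjork}. Let $W_k$ denote the operators of total degree at most $k$ in the variables and derivatives.
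\begin{itemize}
\item[(F1)] If the characteristic variety of $Wf$ has dimension at most $e$, then $\dim W_kf=O(k^e)$.
\item[(F2)] If $f\neq0$, then $\dim W_kf\ge ck^e$ for some $c>0$. This is Bernstein's inequality.
\end{itemize}

\subsection{Counting expressions}

\begin{lemma}\label{lem:growth}
For every flat $\cA$ of dimension $d$ and every $f\in M_\cA$, we have $\dim R_kf=O(k^d)$.
\end{lemma}

\begin{proof}
We start with $\cA=\Z^N$. Regard the $X_i$ as coordinates on the space of scalar products. The first-order parts of the $\cO_\alpha$ are the vector fields of the group
\begin{align}
\ell_i\mapsto\sum_j\Gamma_{ij}\ell_j+\sum_j\Delta_{ij}k_j,\qquad\det\Gamma\ne0.
\end{align}
Over the algebraic closure of $\F$ this group has finitely many orbits, as follows.

If the Gram matrix is invertible, use $\Delta$ to set all $\ell_i\cdot k_j$ to zero. The symmetric matrix $(\ell_i\cdot\ell_j)$ is then classified by its rank. Otherwise choose the $k_j$ so that $k_E$ is orthogonal to all of them, including itself, and set $\ell_i\cdot k_j=0$ for $j<E$. If all $\ell_i\cdot k_E$ vanish, we conclude as before. If not, use $\Gamma$ to arrange $\ell_i\cdot k_E=\delta_{i1}$. Shifts along $k_E$ then remove all $\ell_1\cdot\ell_i$, and the remaining block is classified by its rank.

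The principal symbols of the $\cO_\alpha$ vanish simultaneously only on the conormal bundles of the orbits, each of which has dimension $N$. By (F1), the class of $1$ in $W/\sum_\alpha W\cO_\alpha$ has growth $O(k^N)$. The generators $(X,Y)$ and $(y,\partial_y)$ define the same $W_k$.

On coefficients of $G$, multiplication by $n_i$ is $y_i\partial_{y_i}$ and the unit shift $S_i$ is $y_i^{-1}$. Hence $M_{\Z^N}=R/\sum_\alpha R\cO_\alpha$ with $R=W[y^{-1}]$. The invertible operator $(y_1\cdots y_N)^k$ maps $R_k$ into $W_{(2N+2)k}$. So the bound holds for the class of $1$. It then holds for any element, since every element lies in some $R_l\cdot1$.

Every other flat is reached by lowering the dimension one step at a time. Assume the lemma for $\cA$, and let $\cA'=\{t_d=0\}$ in suitable lattice coordinates. Then $M_{\cA'}=M_\cA/t_dM_\cA$. Let $\bar f$ be the image of $f\in M_\cA$, and let $R'_k\subset R_k$ involve only the first $d-1$ coordinates. Choose $f_1,\dots,f_h\in R'_kf$ whose images form a basis of $R'_k\bar f$.

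Take polynomials $\varphi_0,\dots,\varphi_k$ of degree $k$ with $\varphi_j(l)=\delta_{jl}$ for $0\le l\le k$. The $(k+1)h$ elements $\varphi_j(t_d)S_d^{-j}f_i$ lie in $R_{2k}f$. They are linearly independent: applying $S_d^{\,l}$ to a vanishing combination and setting $t_d=0$ leaves only the terms with $j=l$, whose coefficients must vanish. Thus $(k+1)h=O(k^d)$.
\end{proof}

\subsection{One relation for each direction}

\begin{lemma}\label{lem:b}
Let $f\in M_\cA$, and let $w$ be a nonzero vector in the real span of $\Lambda$. There are a lattice coordinate $\lambda$, a nonzero polynomial $b$ in one variable, and a finite set $A\subset\Lambda$ with $w\cdot a<0$ for all $a\in A$, such that
\begin{align}\label{eq:b}
b(\lambda)\,f=\sum_{a\in A}p_a\,S^af,\qquad p_a\in\F[t].
\end{align}
\end{lemma}

\begin{proof}
Choose lattice coordinates in which $\{a\in\Lambda:w\cdot a=0\}$ is $\Z^e\times\{0\}$. Then $0\le e<d$, and we take $\lambda=t_d$. Put
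\begin{align*}
U_{\le}=\sum_{w\cdot a\le0}\F[t]S^af,\qquad U_{<}=\sum_{w\cdot a<0}\F[t]S^af.
\end{align*}
For $i\le e$, the operators $S_i^{-1}$ and $S_it_i$ lie in $R_1$ and generate a Weyl algebra. It acts on $Q=U_\le/U_<$ and commutes with $t_d$.

Suppose that no nonzero $b(t_d)$ annihilates the class $\bar f\in Q$. Then $\bar f$ is nonzero in $\F(t_d)\otimes_{\F[t_d]}Q$. By (F2) over the field $\F(t_d)$, there are at least $ck^e$ monomials $P_i\in R_k$ in these Weyl generators with the $P_i\bar f$ linearly independent over $\F(t_d)$. For $e=0$ take the single monomial $1$. It follows that the $t_d^{\,j}P_i\bar f$ are linearly independent over $\F$ in $Q$.

Now consider the elements
\begin{align}\label{eq:many}
S^a\,t_d^{\,j}P_if\in R_{3k}f,
\end{align}
with $0\le j\le k$ and $a\in\{0\}^e\times\{0,\dots,k\}^{d-e}$. The numbers $w\cdot a$ are distinct for these $a$. In a nontrivial vanishing combination, pick the occurring $a$ with the largest $w\cdot a$, apply $S^{-a}$, and reduce modulo $U_<$. This gives a nontrivial relation among the $t_d^{\,j}P_i\bar f$, which is impossible.

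The elements~\eqref{eq:many} are thus independent, and there are at least $ck^{d+1}$ of them. This contradicts Lemma~\ref{lem:growth}. So $b(t_d)f\in U_<$ for some $b\neq0$.
\end{proof}

For rational $w$, the polynomial $b$ is a $b$-function of the kind used in restriction algorithms for $D$-modules~\cite{OakuTakayama}. We also need irrational $w$, in order to use compactness.

\subsection{Matrix recurrences}

Call $q\in\F[t]$ \emph{integer-linear} if it is a product of nonzero polynomials $b(\lambda)$, each depending on a single lattice coordinate. Different factors may use different coordinate systems. Such polynomials are closed under products and shifts. Each $b$ has finitely many integer roots, so \emph{the zeros of $q$ in $\cA$ form finitely many flats of dimension $d-1$}.

For a finite set $\Sigma\subset\Z^N$, write $\vec g_\Sigma(n)$ for the column vector with entries $g(n+a)$, $a\in\Sigma$.

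\begin{lemma}\label{lem:rule}
Let $\cA$ be a flat with $d\ge1$, and let $\Sigma_0\subset\Z^N$ be finite. There is a finite $\Sigma\supset\Sigma_0$ such that, for each $u\in\Lambda$, a relation
\begin{align}\label{eq:rule}
q(n)\,\vec g_\Sigma(n)=P(n)\,\vec g_\Sigma(n-u)
\end{align}
is derivable on $\cA$, with $P$ a polynomial matrix and $q$ integer-linear. A terminating algorithm computes $\Sigma$, $q$ and $P$.
\end{lemma}

\begin{proof}
Fix $a_0\in\Sigma_0$ and let $f=g(n+a_0)$. A relation~\eqref{eq:b} serves all directions in the open cone $\{w:w\cdot a<0\text{ for all }a\in A\}$. By allowing $p_a=0$ we may assume $A\neq\emptyset$. By Lemma~\ref{lem:b} these cones cover the unit sphere, so finitely many of them do. Let $A_1,\dots,A_h$ be the corresponding sets. The function
\begin{align}\label{eq:psi}
\psi(w)=\max_j\min_{a\in A_j}(-w\cdot a)
\end{align}
is continuous, homogeneous and positive on the sphere. Hence $\psi(w)\ge\delta\|w\|$ for some $\delta>0$.

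Let $\mu$ be the largest length of a vector in any $A_j$, and define the finite set
\begin{align}
B=\{v\in\Lambda:\|v\|\le\mu^2/(2\delta)\}.
\end{align}
For $v\in\Lambda\setminus B$, choose $j$ attaining the maximum in $\psi(v)$. Every $a\in A_j$ then satisfies
\begin{align}
\|v+a\|^2\le\|v\|^2-2\delta\|v\|+\mu^2<\|v\|^2.
\end{align}
Applying $S^v$ to the $j$th relation expresses an integer-linear multiple of $S^vf$ through the $S^{v+a}f$. Induction on the integer $\|v\|^2$ gives, for every $v\in\Lambda$, an integer-linear $q_v$ with
\begin{align}\label{eq:ball}
q_v\,S^vf\in\sum_{v'\in B}\F[t]\,S^{v'}f.
\end{align}

For $v\in B$, write Eq.~\eqref{eq:ball} for $v+u$ and apply $S^{-u}$. This expresses an integer-linear multiple of $g(n+a_0+v)$ through the $g(n-u+a_0+v')$ with $v'\in B$. Let $\Sigma$ be the union of the sets $a_0+B$, where $B$ is constructed separately for each $a_0\in\Sigma_0$. Multiplying each row up to a common factor $q$ gives Eq.~\eqref{eq:rule}.

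It remains to find the relations~\eqref{eq:b}. Fix $\lambda$, $A$, and a bound on all degrees and on the shifts $c$ in Eq.~\eqref{eq:cert}. Derivability of Eq.~\eqref{eq:b} is then a finite linear system over $\F$ for the coefficients of $b$, $p_a$ and $e_{\alpha,c}$. Enumerate these countably many choices and keep those having a solution with $b\neq0$. After each success, test whether $\psi>0$ away from the origin. Since $\psi$ is piecewise linear, linear programming decides this and supplies $\delta$. The covering argument shows that the test succeeds after finitely many steps. The other steps above are explicit.
\end{proof}

The stopping test does not require the number of MIs to be known.

\section{Reduction along tubes}\label{sec:tube}

Let $[0,n]$ be the straight segment from the corner integral to $n$, and let $h_0$ be the largest value of $|n|$ among the MIs.

\begin{theorem}\label{th:tube}
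For every family and choice of MIs there is a constant $\rho$ with the following property. For every $n\in\Omega$, the IBP identities seeded within distance $\rho$ of $[0,n]$ reduce $g(n)$ to the MIs. In particular, $O(|n|+1)$ seeds suffice.

Conversely, if $g(n)\ne0$ in $V$, any reduction of $g(n)$ to the MIs by IBP identities uses at least $(|n|-h_0)/4$ seeds.
\end{theorem}

\begin{proof}
We prove the following claim by induction on $d$. For each flat $\cA$ of dimension $d$ and each finite $\Sigma_0$ there is a $\rho$ such that, for all $n\in\cA$, the identities seeded within $\rho$ of $[0,n]$ express $\vec g_{\Sigma_0}(n)$ through integrals within $\rho$ of the origin. For $d=0$ there is only one point, and the claim is trivial.

Let $d\ge1$. Fix a point $n_0\in\cA$ and a basis $u_1,\dots,u_d$ of $\Lambda$. Lemma~\ref{lem:rule} gives one set $\Sigma\supset\Sigma_0$ and rules for the $2d$ steps $\pm u_i$. The zeros of their $2d$ polynomials $q$ lie on finitely many flats $\cA'$ of dimension $d-1$. None of these data depends on $n$.

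Round down the lattice coordinates of a point moving from $n$ to $n_0$ along $[n_0,n]$, and perform simultaneous jumps one at a time. This gives a walk from $n$ to $n_0$ with steps $\pm u_i$. It stays within a bounded distance of $[n_0,n]$, hence within some distance $c$ of $[0,n]$, with $c$ independent of $n$.

Apply the rules along this walk for as long as the required $q$ is nonzero. Each step uses seeds within a fixed distance of the current point. If the walk reaches $n_0$, we are done. Otherwise it stops at a point $n'$ in one of the flats $\cA'$, with $\vec g_\Sigma(n)$ expressed through $\vec g_\Sigma(n')$.

The induction hypothesis for $(\cA',\Sigma)$ finishes the reduction with seeds within some distance $\rho'$ of $[0,n']$. The $c$-neighborhood of $[0,n]$ is convex and contains $0$ and $n'$, so it contains $[0,n']$. These seeds are therefore within $c+\rho'$ of $[0,n]$. Taking the maximum over the finitely many $\cA'$ proves the claim.

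Now take $\cA=\Z^N$ and $\Sigma_0=\{0\}$. The finitely many integrals left near the origin are reduced to the MIs by finitely many identities. We enlarge $\rho$ once to include their seeds.

For the converse, Eq.~\eqref{eq:E} shows that an identity seeded at $c$ contains only points $n'$ with $|c|-2\le|n'|\le|c|+2$. There are $|n|-h_0$ half-integers between $h_0$ and $|n|$, and each seed straddles at most four of them. With fewer than $(|n|-h_0)/4$ seeds, some half-integer is straddled by none. Each identity used then lies entirely above or entirely below it. Those above sum to $g(n)$ alone, so $g(n)=0$ in $V$.
\end{proof}

Using Theorem~\ref{th:tube} requires no symbolic rules and no knowledge of the singular hyperplanes. One runs the Laporta algorithm on the straight tube and widens the tube until the target is reduced. The width needed is bounded uniformly in the target.

The theorem also justifies conventional seeding. Rank and dots are convex functions of $n$ that vanish at $n=0$, so along $[0,n]$ they do not exceed their values at the target. Hence seeds whose rank and dots exceed those of the targets by a fixed, family-dependent margin always suffice.

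\section{Complete reduction rules}\label{sec:rules}

Every sector is the top sector of a subfamily, obtained by treating its absent propagators as ISPs. It is therefore enough to consider $n\in\N^N$. Subsector integrals are carried along inside the vectors $\vec g_\Sigma$.

\begin{theorem}\label{th:rules}
For every family, a terminating algorithm produces finitely many rules~\eqref{eq:rule}, with steps $u\in\N^N\setminus\{0\}$, and a finite list of integrals, such that every $n\in\N^N$ satisfies
\begin{align}\label{eq:product}
g(n)&=\Pi_1F_1\,\Pi_2F_2\cdots\Pi_hF_h\;\vec g_{\Sigma_h}(n^{(h+1)}),\\
F_j&=\prod_{\tau=0}^{\tau_j-1}\frac{P_j(n^{(j)}-\tau u_j)}{q_j(n^{(j)}-\tau u_j)}.\label{eq:F}
\end{align}
Here $h\le N$, and $(q_j,P_j,u_j,\Sigma_j)$ are rules from the finite set. The points $n^{(1)}=n$ and $n^{(j+1)}=n^{(j)}-\tau_ju_j$ lie in $\N^N$, so that $\sum_j\tau_j\le|n|$. The factors of $F_j$ are ordered from left to right, and the $\Pi_j$ only select components.

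No denominator in Eq.~\eqref{eq:F} vanishes, and the last vector in Eq.~\eqref{eq:product} consists of integrals from the finite list. The rules to be used and the $\tau_j$ are found from $n$ by a bounded number of integer operations.
\end{theorem}

\begin{proof}
We build a tree whose nodes are pairs $(\cA,\Sigma_0)$, starting from $(\Z^N,\{0\})$. At each node we do the following.

\emph{Step 1.} Decide by linear programming whether $\Lambda$ contains a nonzero $u\in\N^N$. If it does not, the polyhedron of nonnegative points in the real affine hull of $\cA$ has trivial recession cone, since that cone is rational. The polyhedron is then bounded and $\cA\cap\N^N$ is finite. Add the components of $\vec g_{\Sigma_0}(n)$ at these points to the list, and make the node a leaf.

\emph{Step 2.} Otherwise choose such a $u$, and compute $\Sigma$ and the rule for $u$ by Lemma~\ref{lem:rule}.

\emph{Step 3.} Create a child $(\cA',\Sigma)$ for each nonempty set $\cA'\subset\cA$ of either of the following kinds:
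\begin{itemize}
\item $\{\lambda=l\}$, where $b(\lambda)$ is a factor of $q$ and $l$ is an integer root of $b$;
\item $\{n_i=l\}$, where $0\le l<u_i$.
\end{itemize}
The integer roots are computable: clear the denominators of $b$ and require the coefficient of each monomial in $D$ and the kinematics to vanish. In the second case $u_i\neq0$, so $n_i$ is not constant on $\cA$.

Each node has finitely many children, all of dimension $d-1$. The tree is therefore finite and has depth at most $N$.

Suppose that $n\in\cA\cap\N^N$ lies in no child of an internal node. Then $q(n)\neq0$ and $n-u\in\N^N$, so the rule applies and lowers $|n|$. After finitely many steps we must reach a child. The number of steps is the least $\tau\ge0$ for which $n-\tau u$ lies in a child, and it is found by solving one linear equation per child. These steps give one factor $F_j$, and $\Pi_j$ selects $\vec g_{\Sigma_0}$ from $\vec g_\Sigma$. Continuing down to a leaf gives Eq.~\eqref{eq:product}.
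\end{proof}

The finite list may be redundant. It is reduced to the MIs once, by an ordinary reduction that does not depend on the target. We count this as part of the preparation.

\begin{corollary}\label{cor:cost}
After a preparation that depends only on the family, the following bounds hold for top-sector integrals with $r=|n|\ge2$.
\begin{itemize}
\item[(a)] The MI coefficients of $I(\vec\nu)$ are obtained with $O(r)$ field operations, storing $O(1)$ field elements.
\item[(b)] They are also obtained with $r^{1/2}\log^{O(1)}r$ field operations.
\item[(c)] At numerical kinematics, their full dependence on $D$ is obtained with $r\log^{O(1)}r$ numerical operations, without sampling $D$.
\item[(d)] A finite set of targets in $\N^N$ that is closed under lowering any $n_i$ costs $O(1)$ field operations per integral.
\end{itemize}
The same counts apply over a finite field, at any sample point where the denominators encountered are nonzero.
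\end{corollary}

\begin{proof}
All matrices have bounded size and degree. The factorials that convert $g$ to $I$ are scalar products of the same type as Eq.~\eqref{eq:F}. For (a), multiply a row vector through Eq.~\eqref{eq:product}.

For (b) we use the method of Ref.~\cite{Chudnovsky} on each of the at most $N$ factors $F_j$. With $l=\lfloor\sqrt{\tau_j}\rfloor$, form the polynomial matrix
\begin{align}
H(z)=\prod_{i=0}^{l-1}P_j\big(n^{(j)}-(z+i)u_j\big),
\end{align}
which has degree $O(l)$ in $z$. Evaluate it at $z=0,l,\dots,(l-1)l$. A balanced product tree and fast multipoint evaluation do both in $l\log^{O(1)}l$ operations~\cite{BGS}. Multiply these $l$ values and the at most $2l$ remaining factors in order. Treat $q_j$ in the same way.

For (c), normalize the $P_j$ and $q_j$ to be polynomial in $D$. A balanced product tree multiplies $O(r)$ matrices of bounded degree in $D$ within the stated cost.

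For (d), work through the tree from the leaves to the root, and through the targets in order of increasing $|n|$. At each node, the vector at $n$ is either copied from a child or obtained from the stored vector at $n-u$ by one rule.
\end{proof}

Part (b) does not conflict with the lower bound of Theorem~\ref{th:tube}, because it never writes out the identities seed by seed.

\section{One-loop tadpole}\label{sec:tadpole}

This example shows that oblique flats cannot be avoided. Take
\begin{align}
\cD_1=\ell^2-m^2,\quad\cD_2=\ell\cdot k_1,\quad\cD_3=\ell\cdot k_2,
\end{align}
with $k_1^2=k_2^2=0$ and $2k_1\cdot k_2=s$. In the examples $a$ and $b$ denote numerator powers. For $T(\nu;a,b)=I(\nu,-a,-b)$, the identities seeded at $(\nu;a,b)$ are
\begin{align}
2\nu m^2\,T(\nu+1;a,b)&=(D-2\nu+a+b)\,T(\nu;a,b),\label{eq:t1}\\
4\nu\,T(\nu+1;a+1,b)&=s\,b\,T(\nu;a,b-1),\label{eq:t2}\\
4\nu\,T(\nu+1;a,b+1)&=s\,a\,T(\nu;a-1,b).\label{eq:t3}
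\end{align}

Comparing Eq.~\eqref{eq:t2} at $(a,b+1)$ with Eq.~\eqref{eq:t3} at $(a+1,b)$ gives
\begin{align}
(a-b)\,T(\nu;a,b)=0.
\end{align}
The generic rule is thus $T=0$, and it fails on the flat $a=b$. On this flat, Eqs.~\eqref{eq:t1} and \eqref{eq:t2} give
\begin{align}
T(\nu;a,a)=\frac{s\,m^2a}{2(D-2\nu+2a)}\,T(\nu;a-1,a-1).
\end{align}
On $a=b=0$, Eq.~\eqref{eq:t1} removes the dots. The only MI is $T(1;0,0)$, and
\begin{align}
T(1;a,a)=\Big(\frac{sm^2}{4}\Big)^a\frac{a!}{(D/2)_a}\,T(1;0,0)\neq0,
\end{align}
where $(x)_a$ is the rising factorial.

Consider any reduction of $T(1;a_0,a_0)$ to the MI. Each identity involves a single value of $a-b$, so we may discard all identities except those with $a=b$ in every term. Fix $j$ with $1\le j\le a_0$. The only remaining identities that connect $a\ge j$ with $a<j$ are Eq.~\eqref{eq:t2} seeded at $(\nu;j-1,j)$ and Eq.~\eqref{eq:t3} seeded at $(\nu;j,j-1)$. One of them must be used. Otherwise the identities with $a\ge j$ would sum to $T(1;a_0,a_0)$, making it zero.

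Along an axis-parallel segment, $a$ or $b$ is constant. A tube of radius $\rho$ around it therefore supplies these seeds for at most $2\rho+2$ values of $j$. A path with $h$ such segments can succeed only if
\begin{align}
h\,(2\rho+2)\ge a_0 .
\end{align}
So in this family, no scheme that lowers the indices one after another within a tube of fixed width reaches all ranks. The straight tube of Theorem~\ref{th:tube} follows the diagonal automatically.

\section{Two-loop sunrise}\label{sec:sunrise}

We now show the form of Eq.~\eqref{eq:product} for the massless sunrise of Ref.~\cite{GLM}. Recurrences for this family are well known, see e.g.\ Ref.~\cite{Kosower}, and we include it only as an illustration. The propagators are $\ell_1^2$, $\ell_2^2$ and $(\ell_1+\ell_2+k)^2$, with $k^2=s$. Let $J(a,b)$ be the integral without dots and with numerator $z_1^az_2^b$, where $z_i=-2\ell_i\cdot k/s$. Put $\kappa=1-\epsilon=D/2-1$.

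All subsectors are scaleless, so we may work on the maximal cut. There the Baikov weight~\cite{Baikov} is proportional to $\mathcal B^{\kappa-1}$, with
\begin{align}
\mathcal B=(1-z_1)(1-z_2)(z_1+z_2-1).
\end{align}
The vector field $\xi=(1-z_1)[z_1\partial_1-(1-z_2)\partial_2]$ satisfies $\xi(\mathcal B)/\mathcal B=\operatorname{div}\xi=2-3z_1$. Integrating the divergence of $z_1^az_2^b\mathcal B^{\kappa-1}\xi$ gives
\begin{align}\label{eq:sun}
&(a+b+3\kappa)J(a+1,b)=(a+b+2\kappa)J(a,b)\nonumber\\
&\qquad+b\,[J(a+1,b-1)-J(a,b-1)].
\end{align}
Exchanging $z_1$ and $z_2$ gives a mirror relation.

Equation~\eqref{eq:sun} at $(a,b+1)$ and its mirror at $(a+1,b)$ involve the same four integrals. Define
\begin{align*}
\alpha=a+2\kappa,\quad\beta=b+2\kappa,\quad\gamma=a+b+1+3\kappa .
\end{align*}
The difference of the two relations is
\begin{align}
\alpha J(a+1,b)=(a-b)J(a,b)+\beta J(a,b+1).
\end{align}
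Substituting back, the vector $\vec J(a,b)=(J(a,b),J(a,b+1))^T$ obeys
\begin{align}
\alpha\gamma\,\vec J(a+1,b)&=P(a,b)\,\vec J(a,b),\\
P(a,b)&=\begin{pmatrix}(a-b)\gamma&\beta\gamma\\-(b+1)\beta&\alpha(\gamma-\kappa)+(b+1)\beta\end{pmatrix}.\nonumber
\end{align}
The factor $\alpha\gamma$ is integer-linear and has no integer zeros, so the first segment always runs to $a=0$. On that flat the mirror relation gives
\begin{align}
J(0,b)=\frac{(2\kappa)_b}{(3\kappa)_b}\,J(0,0).
\end{align}
The reduction thus consists of two segments, and Corollary~\ref{cor:cost} applies. Iterating the four-term relation of Ref.~\cite{GLM} instead fills a two-dimensional region of indices.

\section{Summary and outlook}\label{sec:summary}

We have shown that the DEs of a GF always contain a finite and complete set of reduction rules, and that these rules can be found by a terminating algorithm. The rules can be chosen to fail only on finitely many hyperplanes, and on each hyperplane the same construction applies again. It follows that straight tubes of fixed width reduce every integral with an optimal, linear number of seeds. It also follows that a single integral can be reduced with about $r^{1/2}$ arithmetic operations.

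These results concern the dependence on rank and dots within a fixed family. We have no a priori bound on the tube width, on the size of the matrices, or on the cost of the preparation, and we have not implemented the algorithm. We therefore make no claim about running times at the ranks of present amplitudes. The gain should matter most when very high powers occur, as for Mellin moments of operator matrix elements. The existence of the canonical form for fixed-direction DEs, asked for in Ref.~\cite{GLM}, is not needed here and is not settled by our argument.

Two directions seem worthwhile. One is to bound the tube width in terms of the graph. The other is to replace the enumeration in Lemma~\ref{lem:rule} by the faster rule generators of Refs.~\cite{Feng2,SmithZeng,Seedless,LiuMitov}. Any derivable relations of the form~\eqref{eq:b} may be used, and positivity of the function~\eqref{eq:psi} certifies that enough of them have been found.

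\begin{thebibliography}{99}

\bibitem{IBP} F.~V.~Tkachov, Phys. Lett. B \textbf{100}, 65 (1981); K.~G.~Chetyrkin and F.~V.~Tkachov, Nucl. Phys. B \textbf{192}, 159 (1981).

\bibitem{SmirnovPetukhov} A.~V.~Smirnov and A.~V.~Petukhov, Lett. Math. Phys. \textbf{97}, 37 (2011), arXiv:1004.4199.

\bibitem{Laporta} S.~Laporta, Int. J. Mod. Phys. A \textbf{15}, 5087 (2000), arXiv:hep-ph/0102033.

\bibitem{LiteRed} R.~N.~Lee, J. Phys. Conf. Ser. \textbf{523}, 012059 (2014), arXiv:1310.1145.

\bibitem{Groebner} A.~V.~Smirnov and V.~A.~Smirnov, JHEP \textbf{01}, 001 (2006), arXiv:hep-lat/0509187.

\bibitem{GLM} X.~Guan, X.~Li, and Y.-Q.~Ma, \textit{Exploring the linear space of Feynman integrals via generating functions}, Phys. Rev. D \textbf{108}, 034027 (2023), arXiv:2306.02927.

\bibitem{Feng1} B.~Feng, X.~Li, Y.~Liu, Y.-Q.~Ma, and Y.~Zhang, \textit{Symbolic reduction of multi-loop Feynman integrals via generating functions}, arXiv:2509.21769.

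\bibitem{Feng2} B.~Feng, X.~Li, Y.~Liu, Y.-Q.~Ma, and Y.~Zhang, \textit{An algorithm for the symbolic reduction of multi-loop Feynman integrals via generating functions}, arXiv:2605.09541.

\bibitem{SmithZeng} S.~Smith and M.~Zeng, JHEP \textbf{01}, 102 (2026), arXiv:2507.11140.

\bibitem{Seedless} L.~de la Cruz and D.~A.~Kosower, \textit{Seedless reduction of Feynman integrals}, arXiv:2602.22111.

\bibitem{LiuMitov} J.~W.~Liu and A.~Mitov, \textit{Untangling the integration-by-parts equations}, arXiv:2512.05923.

\bibitem{Tube} J.~Berman, F.~Charton, A.~Luna, M.~Wilhelm, and M.~Zeng, \textit{Efficient AI-inspired reduction of Feynman integrals via tube seeding}, arXiv:2606.10698.

\bibitem{Lee} R.~N.~Lee, JHEP \textbf{07}, 031 (2008), arXiv:0804.3008.

\bibitem{BBKP} T.~Bitoun, C.~Bogner, R.~P.~Klausen, and E.~Panzer, Lett. Math. Phys. \textbf{109}, 497 (2019), arXiv:1712.09215.

\bibitem{LoeserSabbah} F.~Loeser and C.~Sabbah, Comment. Math. Helv. \textbf{66}, 458 (1991).

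\bibitem{Sabbah} C.~Sabbah, \textit{Lieu des p\^oles d'un syst\`eme holonome d'\'equations aux diff\'erences finies}, Bull. Soc. Math. France \textbf{120}, 371 (1992).

\bibitem{Bernstein} I.~N.~Bernstein, Funct. Anal. Appl. \textbf{6}, 273 (1972).

\bibitem{Zeilberger} D.~Zeilberger, J. Comput. Appl. Math. \textbf{32}, 321 (1990).

\bibitem{BieriStrebel} R.~Bieri and R.~Strebel, Proc. London Math. Soc. (3) \textbf{41}, 439 (1980).

\bibitem{Chudnovsky} D.~V.~Chudnovsky and G.~V.~Chudnovsky, in \textit{Ramanujan Revisited} (Academic Press, 1988), p.~375.

\bibitem{BGS} A.~Bostan, P.~Gaudry, and \'E.~Schost, SIAM J. Comput. \textbf{36}, 1777 (2007).

\bibitem{Bjork} J.-E.~Bj\"ork, \textit{Rings of Differential Operators} (North-Holland, 1979).

\bibitem{OakuTakayama} T.~Oaku and N.~Takayama, J. Pure Appl. Algebra \textbf{156}, 267 (2001).

\bibitem{Kosower} D.~A.~Kosower, Phys. Rev. D \textbf{98}, 025008 (2018), arXiv:1804.00131.

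\bibitem{Baikov} P.~A.~Baikov, Nucl. Instrum. Meth. A \textbf{389}, 347 (1997), arXiv:hep-ph/9611449.

\end{thebibliography}

\end{document}
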